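# A Trichotomy for Enumerating Minimal Steiner Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi, Kurita, and Wasa [PODS 2022] gave linear-delay algorithms for listing minimal Steiner trees and several variants. Much less is known when solutions are vertex sets, or when arbitrary pairs of terminals in a digraph must be connected. In this paper, we classify the enumeration of minimal induced Steiner networks in digraphs for every class of demand patterns. For a bounded number of demands, we give an incremental-polynomial time algorithm. It covers minimal induced Steiner subgraphs with any fixed number of terminals and arc-minimal directed Steiner networks with any fixed number of pairs. For unbounded classes that we call nested, which include all strongly connected patterns, the problem is solvable in incremental quasi-polynomial time and is at least as hard as listing minimal hypergraph transversals. Every remaining class admits no output-polynomial algorithm unless P = NP.

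## 1 Introduction

Kobayashi, Kurita, and Wasa [11] showed that minimal Steiner trees, Steiner forests, and directed Steiner trees can be listed with linear delay. These problems underlie keyword search on data graphs [10]. Two generalizations are far less well understood. One asks for minimal *vertex sets*, so that trees on the same vertices count as one answer [1]. The other, from network reliability, asks to connect arbitrary ordered pairs in a digraph [9]. We study a problem that contains both.

A *pattern* is a digraph $H$. Its vertices are called *terminals* and its arcs *demands*.

**Definition 1 (Induced Steiner Network Enumeration).** We are given a digraph $G=(V,E)$ and a pattern $H$ on $W\subseteq V$. A *solution* is a set $Y$ with $W\subseteq Y\subseteq V$ such that $G[Y]$ has an $s$-$t$ path for every demand $(s,t)$. The task is to list all inclusion-wise minimal solutions.

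Induced Steiner subgraphs of undirected graphs are the case where $G$ is symmetric and $H$ is a star.

The problem is equivalent, with the same pattern, to listing minimal sets of optional arcs when the other arcs are already installed. In one direction, split each non-terminal into an optional arc. In the other, subdivide each optional arc, and eliminate each original non-terminal by joining its in-neighbors to its out-neighbors. In particular, all our algorithms also list *arc-minimal* networks.

| Solutions | Restriction | Result |
|---|---|---|
| Arc-minimal networks [11] | $H$ is an out-star | linear delay |
| Arc-minimal networks [9] | out-star and one demand | poly. delay |
| Arc-minimal networks [8] | $H$ strongly connected, $W=V$ | inc. poly. |
| Arc-minimal networks [9] | none | NP-hard |
| Induced Steiner subgraphs [1] | at most 3 terminals | amortized poly. |
| Induced Steiner subgraphs [11] | claw-free graphs | poly. delay |
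| Induced networks [This work] | bounded class | inc. poly. |
| Induced networks [This work] | nested, unbounded class | inc. quasi-poly., transversal-hard |
| Induced networks [This work] | any other class | NP-hard |

*Table 1: Earlier results and the results of this paper.*

Table 1 lists the closest earlier work. A *minimum* directed network can be found in polynomial time for every fixed number of demands [5]. To our knowledge, however, no output-polynomial enumeration algorithm was known for three arbitrary demands, or for induced Steiner subgraphs with four terminals.

Let $n=|V|$. An algorithm has *incremental time* $\tau(n,N)$ if, after $N$ outputs, it finds a new minimal solution or correctly stops within time $\tau(n,N)$. It is *output-polynomial* if its total time is polynomial in the input and output sizes.

**Our contribution:** Write $x\preceq y$ if $H$ has an $x$-$y$ path, possibly of length zero. The solutions depend only on this preorder. A *quotient* of $H$ is a pattern whose preorder arises from $H$ by identifying some terminals, possibly none.

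For a class $\mathcal H$ of patterns, *$\mathcal H$-Enumeration* is the problem restricted to quotients of members of $\mathcal H$. Thus several terminals may be placed on one vertex. We call $\mathcal H$ *bounded* if its members have a bounded number of demands.

Extend $\preceq$ by a new least element $\alpha$ and a new greatest element $\omega$.

**Definition 2.** A pattern is *$k$-nested* if there are elements
$$s_1\preceq\dots\preceq s_k\preceq t_k\preceq\dots\preceq t_1$$
of $W\cup\{\alpha,\omega\}$ such that the preorder $\preceq$ is generated by

- the pairs $(s_j,x)$ and $(x,t_j)$ with $s_j\preceq x\preceq t_j$,
- the pairs $(\alpha,x)$ and $(x,\omega)$, and
- at most $k$ *extra* pairs.

A class is *nested* if, for some $k$, all its members are $k$-nested.

For example, an out-star is $1$-nested with $t_1=\omega$, and a strongly connected pattern is $1$-nested with $s_1=t_1$. Every bounded class is nested. Quotients of $k$-nested patterns are $k$-nested, as one sees by taking the images of the generating pairs.

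**Theorem 3.** *Let $\mathcal H$ be any class of patterns.*

1. *If $\mathcal H$ is bounded, then $\mathcal H$-Enumeration can be solved in incremental polynomial time.*
2. *If $\mathcal H$ is nested but not bounded, then it can be solved in incremental quasi-polynomial time, and the enumeration of minimal hypergraph transversals reduces to it.*
3. *If $\mathcal H$ is not nested, then it has no output-polynomial algorithm unless P = NP. It has no output-quasi-polynomial algorithm unless all of NP can be solved in quasi-polynomial time.*

The theorem follows from Theorems 9, 14, 16, and 19. With $k$ demands the incremental time is $(n+N)^{O(k)}$, and the exponent must depend on $k$ unless FPT = W[1].

The second case includes minimal strongly connected Steiner subgraphs with arbitrarily many terminals, in both the vertex and the arc version. It also includes minimal strong connectivity augmentations. By the reduction in [12] (see also [4]), an output-polynomial algorithm for any class in this case would solve $n$-variable 3-SAT in time $2^{O(n^{2/3}\log^{1/3}n)}$.

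Our algorithms store their output, and we do not obtain polynomial delay. The lower bounds concern vertex sets, or equivalently networks with installed arcs.

Classifying by demand pattern, and finding obstructions by identifying terminals, follows Feldmann and Marx [6]. They proved that the minimum-cost problem is fixed-parameter tractable essentially only for "almost-caterpillars". The boundary here is different: their tractable classes are nested, but so are strongly connected patterns, which are W[1]-hard in their setting.

Our main tool, Lemma 6, removes one demand at a time. It shows that a path for the demand can be chosen to consist of two pieces of earlier outputs and a middle part that can be ignored while the other demands are served. Lengthening a common piece is reminiscent of proximity search [2], but we combine pieces of many outputs at once. For nested patterns we add branching on frequent vertices, an idea of Fredman and Khachiyan [7].

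## 2 Preliminaries

A vertex set *contains* a walk if it contains all its vertices. We write $Y+y$ for $Y\cup\{y\}$ and $Y-y$ for $Y\setminus\{y\}$. A *property* is a condition on subsets of $V$ that is preserved under taking supersets. For a property $g$, we write $g[U]$ for the property of having $g$ and containing $U$.

Let $\mathcal S$ be the family of the $N$ minimal solutions found so far. A set is *fresh* if it contains no member of $\mathcal S$. It suffices to find a fresh solution whenever one exists, since greedy deletion turns it into a new minimal solution. For the sake of induction, we will find a fresh solution in every family of the following kind.

**Definition 4.** A set $Z$ is *near* a fresh set $Y$ if $Y\cup(Z-z)$ is fresh for every $z\in Z\setminus Y$. A *$g$-cluster* is a nonempty family $\mathcal G$ of fresh sets with property $g$, such that every fresh set that has $g$ and is near a member of $\mathcal G$ belongs to $\mathcal G$.

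The family of all fresh sets with $g$ is a $g$-cluster if it is nonempty. For $F\subseteq V$, let $\mathcal S_F$ and $\mathcal G_F$ consist of the members disjoint from $F$. The next facts are immediate, and we use them without reference.

**Proposition 5.** *Let $\mathcal G$ be a $g$-cluster.*

1. *Every fresh superset of a member is a member. So is every subset of a member that has $g$.*
2. *The members containing $U$, if there are any, form a $g[U]$-cluster.*
3. *If $\mathcal G_F$ is nonempty, it is a $g$-cluster for the ground set $V\setminus F$ and the family $\mathcal S_F$.*

We describe our algorithms nondeterministically. A *guess* is a vertex, a member of $\mathcal S$, or a bit. An object can be *found with $c$ guesses* if a procedure that takes time polynomial in $n+N$ and makes at most $c$ guesses outputs it on some run. Trying all runs takes time $(n+N)^{O(c+1)}$, and the final candidates are easy to check.

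The procedure sees the input, $\mathcal S$, and the sets it has computed, which we call *known*. Clusters and all other sets occur only in the analysis. When a proof distinguishes cases, the procedure guesses the case.

## 3 Enumeration for a bounded number of demands

### 3.1 Removing a demand

Let $D$ be a digraph on $V$, let $r\in V$, and let $\emptyset\ne S\subseteq V$. Let $h$ be the property of containing an $s$-$r$ path of $D$ for every $s\in S$. Assume that every member of $\mathcal S$ has $h$.

For $X\in\mathcal S$ and a vertex $s$ that reaches $r$ in $D[X]$, let $P(X,s)$ be the lexicographically first shortest $s$-$r$ path in $D[X]$. A *segment* is a possibly empty subpath of some $P(X,s)$. A segment can be found with $O(1)$ guesses, even when $S$ is not known.

**Lemma 6.** *Let $\mathcal G$ be a $(g\wedge h)$-cluster. There are a union $K$ of two segments and a set $M$ such that $K\cup M$ contains a path from a vertex of $S$ to $r$, and*
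$$\mathcal G^*=\{Z : Z\text{ has }g[K]\text{ and }Z\cup M\in\mathcal G\}$$
*is a $g^*$-cluster. Here $Z$ has $g^*$ if $Z$ has $g[K]$ and $Z\cup M$ has $h$.*

*Proof.* A *route* is a walk from a vertex of $S$ to $r$ whose vertex sequence is divided into a segment, a *middle*, and another segment. Every member of $\mathcal G$ contains a route, because segments may be empty.

Among the routes contained in members of $\mathcal G$, choose one with a shortest middle. Let $K$ be the vertex set of its two segments and $M$ that of its middle. A member of $\mathcal G$ containing this route belongs to $\mathcal G^*$, so $\mathcal G^*$ is nonempty. Its members are fresh and have $g^*$.

If $M=\emptyset$, the lemma is Proposition 5(2). So assume $M\neq\emptyset$. Then no member of $\mathcal G$ contains a path $P(X,s)$ with $s\in S$, as that would be a route with an empty middle.

*Claim.* Let $Y\in\mathcal G$ contain $K\cup M$. If $Z$ is fresh, has $g$, and is near $Y$, then $Z\cup M$ is fresh.

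*Proof of Claim.* Suppose that $X\subseteq Z\cup M$ for some $X\in\mathcal S$. Since $Y$ is fresh, there is $x\in X\setminus Y\subseteq Z\setminus Y$. The set $Y'=Y\cup(Z-x)$ is fresh, so it belongs to $\mathcal G$. It contains $X-x$.

Suppose that $P(X,s)$, for some $s\in S$, passes through a vertex $m\in M$. As $x\ne m$, either its $s$-$m$ part or its $m$-$r$ part avoids $x$ and hence lies in $Y'$. Substitute this part for the corresponding part of our route. This gives a route in $Y'$ with a shorter middle, which is impossible.

Therefore all the paths $P(X,s)$ with $s\in S$ lie in $Z$. So $Z$ has $g\wedge h$, and being fresh and near $Y$, it belongs to $\mathcal G$. But no member of $\mathcal G$ contains such a path. This proves the claim.

Now let $Z\in\mathcal G^*$ and $Y=Z\cup M$. For every set $Q$,
$$Z\cup Q\text{ is fresh}\quad\Longrightarrow\quad Y\cup Q\text{ is fresh}.\tag{1}$$
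This follows by induction on $|Q|$. The induction hypothesis shows that $Z\cup Q$ is near $Y$, and then the claim applies to $Z\cup Q$.

Finally, let $Z'$ be a fresh set that has $g^*$ and is near $Z$. By (1), $Z'$ is near $Y$. By the claim, $Z'\cup M$ is fresh. This set has $g\wedge h$ and is also near $Y$, so it belongs to $\mathcal G$. Hence $Z'\in\mathcal G^*$. ∎

### 3.2 Incremental-polynomial time enumeration

A *path property* is the property of containing an $s$-$r$ path of a given digraph on $V$, where $s,r\in W$.

**Lemma 7.** *Let $h$ be a path property of all members of $\mathcal S$, and let $Z\supseteq W$. In time polynomial in $n+N$, we can find a fresh superset of $Z$ with $h$ or decide that there is none.*

*Proof.* Consider the minimal sets $Q$ for which $Z\cup Q$ has $h$. If $Z\cup Q$ contains some $X\in\mathcal S$, then $Q=X\setminus Z$ by minimality. So $Z\cup Q$ is fresh for all but at most $N$ of these sets. It suffices to list $N+1$ of them, or all of them if there are fewer.

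We may assume that $Z$ does not have $h$. Form a digraph on $(V\setminus Z)\cup\{s,r\}$, with an arc $(u,v)$ whenever there is a $u$-$v$ path whose inner vertices lie in $Z$. The sets $Q$ correspond bijectively to the $s$-$r$ paths of this digraph that have no forward chord.

We list these paths with polynomial delay by backtracking, as in [14]. A path $(u_0,\dots,u_i)$ from $s$ without forward chords can be completed exactly when $u_i$ reaches $r$ after we delete $u_0,\dots,u_{i-1}$ and their out-neighbors other than $u_i$. Indeed, a shortest such path completes it. ∎

**Lemma 8.** *Let $h_1,\dots,h_p$ be path properties of all members of $\mathcal S$. Suppose that, for every known $U\supseteq W$, a member of any $g[U]$-cluster can be found with $c$ guesses. Then the same holds for $(g\wedge h_1\wedge\dots\wedge h_p)[U]$-clusters with $c+O(p)$ guesses.*

*Proof.* By induction, it is enough to treat $p=1$. Apply Lemma 6 to the cluster $\mathcal G$, with the properties $g[U]$ and $h_1$, and guess $K$. Since $K\cup M$ has $h_1$, we have $g^*=g[U\cup K]$. So a member $Z\in\mathcal G^*$ can be found with $c$ more guesses.

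The set $Z\cup M$ is fresh and has $h_1$. Hence Lemma 7 returns a fresh $Z'\supseteq Z$ with $h_1$. As a fresh superset of $Z$, it belongs to $\mathcal G^*$, so $Z'\cup M\in\mathcal G$. Since $Z'$ itself has $(g\wedge h_1)[U]$, it belongs to $\mathcal G$. ∎

If $g$ holds for all sets, every $g[U]$-cluster contains $U$ itself. Unfolding Lemma 8 for the cluster of all fresh solutions gives the following procedure.

**Algorithm 1** (finding a fresh solution for $k$ demands).

1. For each choice of two segments per demand, let $Z$ be the union of $W$ and these segments, and perform steps 2 and 3.
2. For $i=1,\dots,k$, use Lemma 7 to replace $Z$ by a fresh superset that satisfies the $i$-th demand. If there is none, move to the next choice.
3. Return $Z$.
4. If every choice fails, report that no fresh solution exists.

**Theorem 9.** *Induced Steiner Network Enumeration with $k$ demands can be solved in incremental time $(n+N)^{O(k)}$. This holds even if each demand must be routed in its own digraph on $V$.*

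## 4 Enumeration for nested patterns

We first treat a chain of strong connectivity requirements. Let $D_0\supseteq D_1\supseteq\dots\supseteq D_k$ be digraphs on $V$, where $D_0$ is complete. Let $r\in W$ and $T_1,\dots,T_k\subseteq W$. Assume that
$$D_{i-1}\text{ has the arc }(t,r)\text{ for every }t\in T_i-r.\tag{2}$$
Let $C_i(Y)$ be the vertex set of the strong component of $r$ in $D_i[Y]$. A set $Y\supseteq W$ has property $g_i$ if $T_j\subseteq C_j(Y)$ for all $1\le j\le i$. We assume that every member of $\mathcal S$ has $g_k$.

Put $\ell=\log_2(N+2)$. Hidden constants in this section may depend on $k$.

### 4.1 Halving the known solutions

A vertex is *popular* if it lies in more than half of the members of $\mathcal S$. Let $\operatorname{pop}(\mathcal S)$ be the set of popular vertices.

A set $F$ is *halving* for a cluster $\mathcal G$ if $\mathcal G_F\neq\emptyset$ and $|\mathcal S_F|\le|\mathcal S|/2$. For instance, if a member of $\mathcal G$ misses a popular vertex $v$, then $\{v\}$ is halving. A halving set for a subfamily of $\mathcal G$ is also halving for $\mathcal G$.

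In the next two lemmas, $D$ is either $D_i$ or its reverse.

**Lemma 10.** *Let $R\supseteq W$ be known. Suppose that, in $D[B\cup R]$, the root $r$ reaches every vertex of $B$ but not some $t\in T_i$. If $v$ is not popular and $(B\cup R)+v\in\mathcal G$, then a halving set can be found with $O(1)$ guesses.*

*Proof.* Guess $t$ and $v$. Let $A$ be the set of vertices that reach $t$ in $D[R]$, so $r\notin A$. Let $I$ be the set of vertices outside $A$ with an arc into $A$.

The set $I$ avoids $R$ by the definition of $A$. It avoids $B$ because $r$ does not reach $t$ in $D[B\cup R]$. So a member of $\mathcal G$ avoids $I-v$.

Every $X\in\mathcal S$ contains an $r$-$t$ path and therefore meets $I$. At most half of these sets contain $v$. Hence $I-v$ is halving. ∎

**Lemma 11.** *Let $R\supseteq W\cup\operatorname{pop}(\mathcal S)$ be known, and let $D[B]$ be strongly connected with $r\in B$. Let $Q$ be a minimal set such that $r$ reaches all of $T_i$ in $D[B\cup R\cup Q]$. If $Q\ne\emptyset$ and $B\cup R\cup Q\in\mathcal G$, then a halving set can be found with $O(1)$ guesses.*

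*Proof.* By minimality, $Q$ avoids $B\cup R$, and $r$ reaches all of $Q$ in $D[B\cup R\cup Q]$. Let $v\in Q$ be farthest from $r$ there. After deleting $v$, the root still reaches all of $B\cup(Q-v)$, but not all of $T_i$. Apply Lemma 10 with $B\cup(Q-v)$ in place of $B$. ∎

**Lemma 12.** *Let $U\supseteq W$ be known, and let all members of a cluster $\mathcal G$ contain $B\cup U$. Suppose that, for every known $F$ with $\mathcal G_F\ne\emptyset$ and $\mathcal S_F\ne\emptyset$, one of the following holds:*

- *$B\cup U\cup\operatorname{pop}(\mathcal S_F)\in\mathcal G_F$;*
- *a halving set for $\mathcal G_F$, with respect to $\mathcal S_F$, can be found with $c\geq 1$ guesses.*

*Then a set $R\supseteq U$ with $B\cup R\in\mathcal G$ can be found with $O(c\ell)$ guesses.*

*Proof.* Start with $F=\emptyset$. If $\mathcal S_F=\emptyset$, return $V\setminus F$, which is a fresh superset of a member. If the first alternative holds, return $U\cup\operatorname{pop}(\mathcal S_F)$. Otherwise add a halving set to $F$ and repeat. There are at most $\ell+1$ repetitions. ∎

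### 4.2 Chains of strong connectivity requirements

In the following lemma the set $B$ is not known. This lets us place an arbitrarily complicated strongly connected part of a solution into $B$ without spending guesses on it.

**Lemma 13.** *Let $0\le i\le k$ and $\mathcal S\neq\emptyset$. Let $U\supseteq W$ be known, let $D_i[B]$ be strongly connected with $r\in B$, and let $\mathcal G$ be a $g_i[B\cup U]$-cluster. Then $B\cup U\cup\operatorname{pop}(\mathcal S)\in\mathcal G$, or a halving set for $\mathcal G$ can be found with $O(\ell^i)$ guesses.*

*Proof.* If some member misses a popular vertex, we are done. Otherwise we add $\operatorname{pop}(\mathcal S)$ to $U$.

We use induction on $i$. If $i=0$, then $B\cup U\in\mathcal G$. If $i\geq1$ and $T_i\subseteq C_i(B\cup U)$, then $\mathcal G$ is a $g_{i-1}[B\cup U]$-cluster and the induction hypothesis applies. So assume $T_i\not\subseteq C_i(B\cup U)$. We will find a halving set.

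**Step 1: enlarging $B$.** Replace $B$ by a maximal superset such that

- $D_i[B]$ is strongly connected,
- $T_i\not\subseteq C_i(B\cup U)$, and
- $B$ lies in a member of $\mathcal G$.

Keep only the members of $\mathcal G$ that contain the new $B$. Maximality gives $C_i(B\cup U)=B$. Moreover, whenever $B\cup U\subseteq Z\subseteq Y\in\mathcal G$,
$$C_i(Z)\ne B\quad\Longrightarrow\quad T_i\subseteq C_i(Z).\tag{3}$$
Otherwise $C_i(Z)$ would be a larger choice for $B$, since $C_i(C_i(Z)\cup U)=C_i(Z)$.

**Step 2: removing the demands toward $r$.** Let $S=T_i\setminus B$, which is nonempty. Say that $Y$ has $h$ if all of $S$ reaches $r$ in $D_i[Y]$. Say that $Y$ has $g$ if it has $g_{i-1}[B\cup U]$ and $r$ reaches all of $T_i$ in $D_i[Y]$.

Then $g\wedge h=g_i[B\cup U]$. Lemma 6 gives $K$, $M$, and a $g^*$-cluster $\mathcal G^*$. Guess $K$.

**Step 3: finding $R\supseteq U\cup K$ with $B\cup R\in\mathcal G^*$.** We verify the hypothesis of Lemma 12 for $\mathcal G^*$, $B$, and $U\cup K$, with $c=O(\ell^{i-1})$.

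Fix $F$ and work in $V\setminus F$ with $\mathcal S_F$. Put $U'=U\cup K\cup\operatorname{pop}(\mathcal S_F)$. We may assume that every member of $\mathcal G^*_F$ contains $U'$, as otherwise a popular vertex gives a halving set.

Take $Y\in\mathcal G^*_F$. Choose a minimal $Q\subseteq Y$ such that $r$ reaches all of $T_i$ in $D_i[Z]$, where $Z=B\cup U'\cup Q$.

The set $K\cup M$ contains a path from some $s\in S$ to $r$, so $s\in C_i(Z\cup M)$. Since $Z\cup M\subseteq Y\cup M\in\mathcal G$, statement (3) shows that $Z\cup M$ has $h$. Thus a superset of $Z$ has $g^*$ exactly when it has $g_{i-1}$. The members of $\mathcal G^*_F$ containing $Z$ therefore form a $g_{i-1}[Z]$-cluster.

By minimality, each vertex of $Q$ lies on a path of $D_i[Z]$ from $r$ to $T_i$. By (2), the set $B'=C_{i-1}(Z)$ contains $B\cup Q$, and so $Z=B'\cup U'$. The induction hypothesis, applied to $B'$ and $U'$, gives a halving set or shows that $Z\in\mathcal G^*_F$.

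Suppose $Z\in\mathcal G^*_F$. If $Q=\emptyset$, the first alternative of Lemma 12 holds. If $Q\neq\emptyset$, Lemma 11 gives a halving set.

Lemma 12 now yields $R$ with $O(\ell^i)$ guesses. The set $B\cup R$ has $g$, and $B\cup R\cup M\in\mathcal G$. From here on we work with $V$, $\mathcal S$, and $\mathcal G$ again.

**Step 4: the case $C_i(B\cup R)=B$.** Let $Q\subseteq M$ be minimal such that all of $T_i$ reaches $r$ in $D_i[B\cup R\cup Q]$. Then $B\cup R\cup Q\in\mathcal G$. Also $Q\ne\emptyset$, since otherwise $T_i\subseteq C_i(B\cup R)=B$. Lemma 11, applied to the reverse of $D_i$, gives a halving set.

**Step 5: the case $C_i(B\cup R)\ne B$.** Let $L\subseteq R\setminus(B\cup U)$ have minimum size subject to $C_i(B\cup U\cup L)\ne B$. Then $L\ne\emptyset$.

Such a set can be found with two guesses. Indeed, $(U\cup L)\setminus B$ contains an $a$-$b$ path of $D_i$ in which $a$ has an in-neighbor in $B$ and $b$ has an out-neighbor in $B$. Guess $a$ and $b$. Compute an $a$-$b$ path in $D_i[R]$ with the fewest vertices outside $U$, and let $L'$ be the set of these vertices. Then $|L'|\le|L|$. Since $a\in C_i(B\cup U\cup L')$, we also have $|L'\setminus B|\ge|L|$. So $L'$ is another valid choice of $L$, and we may assume that $L$ is known.

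Let $Z=B\cup U\cup L$. By (3), $T_i\subseteq C_i(Z)$. By minimality, $L\subseteq C_i(Z)$, so $Z=C_i(Z)\cup U$. The members of $\mathcal G$ containing $Z$ form a $g_{i-1}[Z]$-cluster. The induction hypothesis, applied to $C_i(Z)$ and $U$, gives a halving set or shows that $Z\in\mathcal G$.

In the latter case, take $v\in L$ and $t\in S$. We have $C_i(Z-v)=B$. So $r$ does not reach $t$ within $Z-v$, either in $D_i$ or in its reverse. The vertex $v$ is not popular because $v\notin U$. Lemma 10, with $B$ and the known set $U\cup(L-v)$, gives a halving set. ∎

**Theorem 14.** *For fixed $k$, Induced Steiner Network Enumeration with a $k$-nested pattern can be solved in incremental time $(n+N)^{O(\log^{k+1}(N+2))}$.*

*Proof.* Find the elements $s_j,t_j$ and the extra pairs by trying all $n^{O(k)}$ possibilities. Add $\alpha$ and $\omega$ to $G$ and $W$, with arcs from $\alpha$ to all other terminals and from all other terminals to $\omega$. This only adds $\alpha$ and $\omega$ to each solution.

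Let $r=s_k$ and $T_j=\{x:s_j\preceq x\preceq t_j\}$. For $j\geq 1$, obtain $D_j$ from $G$ by adding the following *virtual* arcs:

- $(t_l,s_l)$ for $l\ge j$;
- $(x,r)$ for $x\in T_l$ and $l>j$.

These digraphs are nested and satisfy (2). Let $h_1,\dots,h_p$, with $p<3k$, be the path properties in $G$ given by the extra pairs and by the consecutive pairs of $s_1,\dots,s_k,t_k,\dots,t_1$.

We show that $Y\supseteq W$ is a solution if and only if it has $g_k\wedge h_1\wedge\dots\wedge h_p$. A solution has every $h_l$. It has $g_k$ because $r\in T_j$, and the arc $(t_j,s_j)$ puts all of $T_j$ in one strong component of $D_j[Y]$.

Conversely, let $Y$ have these properties. We prove by downward induction on $j$ that, in $G[Y]$, every $x\in T_j$ is reached from $s_j$ and reaches $t_j$.

- The vertex $s_j$ reaches $r$ and the head of every virtual arc of $D_j$. Take an $r$-$x$ path in $D_j[Y]$. Its part after the last virtual arc, or the whole path if there is none, shows that $s_j$ reaches $x$.
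- The vertex $r$ and the tail of every virtual arc of $D_j$ reach $t_j$, by the path properties and the induction hypothesis. The part of an $x$-$r$ path before its first virtual arc shows in the same way that $x$ reaches $t_j$.

Thus $Y$ connects all generating pairs of Definition 2, and it is a solution.

By Lemmas 12 and 13 with $B=\{r\}$, a member of any $g_k[U]$-cluster can be found with $O(\ell^{k+1})$ guesses. By Lemma 8, so can a fresh solution, if one exists. ∎

## 5 Hardness of unbounded and non-nested classes

Reversing all arcs of $G$ and $H$ preserves the solutions. So each result below also holds in reversed form.

Terminals $x$ and $y$ are *equivalent* if $x\preceq y\preceq x$. We write $x\prec y$ if $x\preceq y$ and they are not equivalent. For $X\subseteq W$, a vertex $x\in X$ is a *head of $X$* if $y\preceq x$ for some $y\in X-x$. It is a *tail of $X$* if $x\preceq y$ for some $y\in X-x$. Throughout, $q\ge2$.

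### 5.1 Unbounded classes

**Lemma 15.** *Let $X\subseteq W$ be closed under successors and have at least $6q$ heads, and let $x_0\in X$. Then there is a set $A\subseteq X-x_0$ of size $q$ with the following property. After $X\setminus A$ is identified into a vertex $r$, the pattern on $A+r$ is strongly connected or is an out-star with center $r$.*

*Proof.* If $q$ heads other than $x_0$ have no successor but themselves, take these. They give an out-star.

Otherwise, at least $5q$ vertices of $X-x_0$ are both heads and tails. Join each of them by an edge to one other predecessor and one other successor in $X$. Every subgraph of the resulting graph has at most twice as many edges as vertices, so the graph is $5$-colorable. Let $A$ consist of $q$ of these $5q$ vertices with the same color. Their chosen predecessors and successors all become $r$. ∎

**Theorem 16.** *If $\mathcal H$ is not bounded, then the enumeration of minimal hypergraph transversals reduces to $\mathcal H$-Enumeration in polynomial time, with a bijection between the outputs.*

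*Proof.* Up to reversal, members of $\mathcal H$ have arbitrarily many heads. By Lemma 15, one of its two patterns on $\{r,a_1,\dots,a_q\}$ is a quotient for infinitely many $q$. By further identification, it is a quotient for every $q$.

Given hyperedges $e_1,\dots,e_q$, take the vertices of the hypergraph as non-terminals. Add arcs from $r$ to all of them, from each vertex of $e_j$ to $a_j$, and from each $a_j$ to $r$. For either pattern, the solutions are exactly the unions of $W$ with a transversal. ∎

### 5.2 Obstructions

Let $A=\{a_1,\dots,a_q\}$ and $B=\{b_1,\dots,b_q\}$. Consider three arrangements of terminals into levels, in which $r^-$ and $r^+$ may be absent.

| Type | Levels, in order | Required for all $j$ |
|---|---|---|
| 1 | $B+r'$; $A+r$ | $r\preceq a_j$ and $b_j\preceq r'$ |
| 2 | $\{r^-\}$; $B$; $\{r\}$; $A$; $\{r^+\}$ | $r\preceq a_j$ and $b_j\preceq r$ |
| 3 | $\{r^-\}$; $\{r,r'\}$; $A\cup B$; $\{r^+\}$ | $r\preceq a_j$ and $r'\preceq b_j$ |

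A *$q$-obstruction* is a pattern on one of these vertex sets such that

- the required relations hold;
- every demand goes to a later level, except that type 1 also allows demands within a level; and
- the pattern is *symmetric*, meaning that $\preceq$ is invariant under permutations of $A$ and of $B$.

We reduce from *Conflict-Free Selection*. Its input consists of disjoint nonempty sets $L_1,\dots,L_q,R_1,\dots,R_q$, with unions $L=\bigcup_j L_j$ and $R=\bigcup_j R_j$, and a set $J\subseteq L\times R$ of *conflicts*. The question is whether one element can be selected from each of the $2q$ sets without selecting a conflict.

This problem is NP-hard, and W[1]-hard with parameter $q$, because Multicolored Clique is [3]. For the reduction, let $L_j$ and $R_j$ be copies of the $j$-th color class. Two copies from $L_i$ and $R_j$ conflict if $i=j$ and the originals differ, or if $i\ne j$ and the originals are non-adjacent.

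As in many hardness proofs for enumeration since [13], a few trivial minimal solutions will absorb all invalid selections.

**Lemma 17.** *Given a $q$-obstruction $H$ and an instance of Conflict-Free Selection with parameter $q$, one can construct in polynomial time a digraph $G$ whose minimal solutions are the unions of $W$ with a conflict or with a conflict-free selection.*

*Proof.* The vertex set is $W\cup L\cup R$. For every type, add the arcs in $J$ and all arcs from $r$ to $L$ and from $L_j\cup R$ to $a_j$. If $r^-$ is present, join it to all other terminals. If $r^+$ is present, join all other terminals to it. Then add all arcs of the following forms.

- Type 1: $R\to r'$, $\ b_j\to R_j\cup L$, $\ a_j\to r$, $\ r'\to b_j$, and $r'\to r$.
- Type 2: $R\to r$ and $b_j\to R_j\cup L$.
- Type 3: $r'\to R$, $\ R_j\cup L\to b_j$, and the reverses of the arcs in $J$.

Let $Y\supseteq W$. If $Y$ contains a conflict, its two vertices connect all required pairs.

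Suppose that $Y$ contains no conflict. Then $r$ reaches no vertex of $R$ in $G[Y]$. So $r$ reaches $a_j$ exactly when $Y$ meets $L_j$. Moreover, no vertex of $L$ reaches $r'$ in type 1 or $r$ in type 2, and $r'$ reaches no vertex of $L$ in type 3. So the required pair involving $b_j$ is connected exactly when $Y$ meets $R_j$.

Hence all required pairs are connected exactly when $Y$ contains a conflict or meets all $2q$ sets. In that case every pair allowed by the levels is connected as well:

- In type 1, both levels are strongly connected and there is an arc $(r',r)$.
- In type 2, each $b_j$ reaches each $a_l$ through $r$.
- In type 3, $Y$ meets both $L$ and $R$, so $r$ reaches all of $B$ and $r'$ reaches all of $A$.

Such sets $Y$ are therefore precisely the solutions, and the minimal ones are as stated. ∎

### 5.3 Patterns without obstructions

A *twin set* is an antichain of at least two terminals that all have the same relations to the terminals outside it. A member of a twin set is equivalent to no other terminal. We use three constructions of quotients.

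**(O1)** Suppose that $X\subseteq W$ is closed under predecessors and has at least $6q$ tails, and that $W\setminus X$ has at least $6q$ heads. Apply Lemma 15 to $W\setminus X$, and its reverse to $X$. If some demand leaves $X$, use its two ends as the excluded vertices. Then the relation between the two levels is either complete or empty. We obtain a $q$-obstruction of type 1.

**(O2)** Let $A$ and $B$ be disjoint twin sets of size $q$. Let $\rho$ and $\rho'$ be terminals with $\rho\prec A$ and $B\prec\rho'$. Suppose that no vertex of $A$ precedes $\rho'$, and that $\rho$ precedes no vertex of $B$. Then no vertex of $A$ precedes one of $B$.

Map each terminal outside $A\cup B$ to $r^+$ if it follows a vertex of $A$, to $r^-$ if it precedes a vertex of $B$, and to $r$ otherwise. This map respects the levels and sends $\rho$ and $\rho'$ to $r$. The quotient is symmetric because $A$ and $B$ are twin sets. It is a $q$-obstruction of type 2.

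**(O3)** Let $A$ and $B$ be disjoint sets of size $q$ whose union is an antichain, with no member equivalent to another terminal. Let $\rho$ and $\rho'$ be incomparable terminals. Suppose that $\rho$ is a maximal strict predecessor of each vertex of $A$, and that $\rho'$ is one of each vertex of $B$.

Map a terminal $x\notin A\cup B$ to $r^+$ if it precedes no vertex of $A\cup B$. Otherwise map it to $r$ if $\rho\preceq x$, to $r'$ if $\rho'\preceq x$, and to $r^-$ if neither holds. Both cannot hold: by maximality, $x$ would be equivalent to $\rho$ or $\rho'$, which would make these two comparable. The map respects the levels of type 3 and gives the required relations. So the quotient is a $q$-obstruction if it is symmetric, in particular if $A$ and $B$ are twin sets.

**Lemma 18.** *For every $q$ there is a $k$ such that the following holds. If neither $H$ nor its reverse has a $q$-obstruction as a quotient, then $H$ is $k$-nested.*

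*Proof.* In this proof, "bounded" means bounded by a function of $q$.

**Step 1: a bounded set through which all relations pass.** Order the equivalence classes of $H$ topologically. Let $\Delta$ be the first class such that the union of the classes up to and including it has at least $6q$ tails. If there is no such class, let $\Delta$ be the last one. Fix $d\in\Delta$.

Let $W^-$ and $W^+$ be the unions of the classes before and after $\Delta$. Then $W^-$ has fewer than $6q$ tails. By (O1), $W^+$ has fewer than $6q$ heads. Let $C_0$ consist of these tails, these heads, and $d$. Both $W^-\setminus C_0$ and $W^+\setminus C_0$ are antichains, and none of their members is equivalent to another terminal.

Call a pair of distinct terminals $u,v\notin C_0$ *direct* if $u\preceq v$ but not $u\preceq d\preceq v$. For such a pair, $u\in W^-$ and $v\in W^+$. No third terminal lies between $u$ and $v$, since it would have to belong to $\Delta$.

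We show that matchings of direct pairs have bounded size. By Ramsey's theorem, a sufficiently large matching contains pairs $(u_1,v_1),\dots,(u_{12q},v_{12q})$ such that

- for $i\ne j$, whether $u_i\preceq v_j$ depends only on whether $i<j$; and
- each of the statements "$u_i\preceq d$", "$d\preceq v_i$", and "$v_i$ has a strict successor" holds for all $i$ or for none.

Suppose that $u_j\not\preceq v_i$ whenever $i<j$. Then (O1) applies to the set of all predecessors of $v_1,\dots,v_{6q}$, since this set contains the first $6q$ pairs and avoids the others. The opposite case is handled by reversing the numbering.

So $u_i\preceq v_j$ for all $i$ and $j$, and all these pairs are direct. Apply (O3) with $\rho=u_1$, $\rho'=u_2$, and $A,B$ chosen among the $v_j$. The terminal $u_3$ becomes $r^-$, so each of $r^-,r,r'$ precedes all of $A\cup B$. Either all or none of $A\cup B$ precede $r^+$. The quotient is therefore symmetric, a contradiction.

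Let $C$ consist of $C_0$, the ends of a maximal matching of direct pairs, $\alpha$, and $\omega$. Its size is bounded. For distinct $x,y\notin C$,
$$x\preceq y\quad\Longleftrightarrow\quad x\preceq c\preceq y\text{ for some }c\in C.\tag{4}$$

**Step 2: an interval for each large group.** Divide the terminals outside $C$ into *groups* according to their relations to $C$. The number of groups is bounded. A group is *large* if it has at least $6q$ members.

The set $\Delta\setminus C$, if nonempty, is one group. For it, put $s=t=d$.

Every other large group $\Gamma$ is a twin set. Indeed, by (4), its members have the same relations to all outside terminals. Two comparable members would be equivalent to an element of $C$, which is impossible outside $C_0\cup\Delta$.

If $\Gamma$ had two inequivalent maximal strict predecessors, then (O3) would apply with $A,B\subseteq\Gamma$. So $\Gamma$ has a greatest strict predecessor $s(\Gamma)$, up to equivalence. By (4), we can choose it in $C$. By reversal, $\Gamma$ has a least strict successor $t(\Gamma)\in C$.

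**Step 3: the intervals are nested.** Let $\Gamma$ and $\Gamma'$ be distinct large twin groups, with intervals $[s,t]$ and $[s',t']$. Suppose that neither interval contains the other.

If the groups are comparable, say $\Gamma\prec\Gamma'$, then $s\prec t\preceq s'\prec t'$. If they are incomparable, then (O3) and its reverse show that $s,s'$ are comparable and that $t,t'$ are comparable. In both cases we may assume
$$s\prec s'\quad\text{and}\quad t\prec t'.$$
Then $s'$ and $t$ are terminals. No vertex of $\Gamma'$ precedes $t$, and $s'$ precedes no vertex of $\Gamma$. So (O2) applies with $A\subseteq\Gamma'$, $B\subseteq\Gamma$, $\rho=s'$, and $\rho'=t$. This is a contradiction.

If $\Delta\setminus C$ is large, we also need $s\preceq d\preceq t$. If $s\not\preceq d$, then (O1) applies to the set of predecessors of $d$: it contains $\Delta$, and its complement contains $\Gamma+s$. If $d\not\preceq t$, then (O1) applies in the same way to the set of predecessors of $t$.

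The intervals of the large groups thus form a chain as in Definition 2. If there is no large group, use the interval $[\alpha,\omega]$. As extra pairs, take all related pairs among the boundedly many elements outside the large groups. Every relation $x\preceq y$ with $x\neq y$ and $x$ in a large group $\Gamma$ passes through $t(\Gamma)$. Every such relation with $y\in\Gamma$ passes through $s(\Gamma)$. Hence the pairs of Definition 2 generate $\preceq$. ∎

**Theorem 19.** *If $\mathcal H$ is not nested, then an output-polynomial algorithm for $\mathcal H$-Enumeration implies P = NP, and an output-quasi-polynomial one puts NP in quasi-polynomial time. Moreover, unless FPT = W[1], there is no computable $f$ such that instances with $k$ demands and $N$ minimal solutions can be solved in total time $f(k)(n+N)^{O(1)}$.*

*Proof.* By Lemma 18, up to reversal, members of $\mathcal H$ have $Q$-obstructions as quotients for infinitely many $Q$. By symmetry, the preorder of an obstruction is determined by $Q$, its type, and its restriction to $a_1,a_2,b_1,b_2$ and the at most four vertices outside $A\cup B$. There are finitely many choices of type and restriction, so one choice occurs for infinitely many $Q$. Fix it.

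Given $q$, take such an obstruction with $Q\ge q+2$. Identify the surplus vertices of $A$ and of $B$ with $r$ and $r'$ in type 1, with $r^+$ and $r^-$ in type 2, and with $r^+$ in type 3. Create $r^+$ or $r^-$ if necessary. The result is a $q$-obstruction $H_q$ whose preorder depends only on $q$ and the fixed choice. Thus $H_q$ is a quotient of a member of $\mathcal H$, and it can be constructed in time polynomial in $q$.

Apply Lemma 17 to $H_q$. The instance of Conflict-Free Selection is negative exactly when the $|J|$ conflicts give all minimal solutions. Run the enumeration algorithm for the time it is allowed on $|J|$ outputs. Answer "no" if it stops having listed only conflicts, and "yes" otherwise. This proves the first statement.

For the second, use the same argument with the type 2 obstruction whose $2q$ demands are $(r,a_j)$ and $(b_j,r)$. ∎
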